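\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\Can}{2^{\N}}
\newcommand{\CG}{C_\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\ufin}{\mathsf{U}_\mathrm{fin}}
\newcommand{\sgg}{\sone(\Gamma,\Gamma)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
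\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Hurewicz sets without perfect subsets]{Hurewicz sets without perfect subsets may all satisfy $\mathsf{S}_1(\Gamma,\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove it consistent with ZFC that a set of reals satisfies $\sgg$ exactly when it has the Hurewicz property and contains no perfect set. Repov\v{s}, Tsaban, and Zdomskyy refuted this equivalence assuming $\fb=\fc$. Thus their theorem cannot be proved in ZFC, and the underlying problem of Just, Miller, Scheepers, and Szeptycki is undecidable. We also construct a counterexample, Hurewicz in all finite powers, from $\fd=\aleph_1$ and with no restriction on the continuum. Both results apply to the property $\alpha_2$ of the spaces $C_p(X)$.
\end{abstract}

\maketitle

\section{Introduction}

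A \emph{set of reals} is a space homeomorphic to a subspace of the Cantor space $\Can$, and a \emph{perfect set} is a homeomorphic copy of $\Can$. ``Almost all'' means all but finitely many. An infinite open cover of a set of reals $X$ is a \emph{$\gamma$-cover} if every point lies in almost all of its members. We write $\cO$, $\Gamma$, and $\CG$ for the families of open covers, $\gamma$-covers, and clopen $\gamma$-covers of $X$. We are concerned with the following properties, due to Hurewicz \cite{Hure27} and Scheepers \cite{coc1}, respectively.
\begin{description}
\item[$\ufin(\cO,\Gamma)$] Given open covers $\cU_n$ of $X$, one can choose finite $\cF_n\sbst\cU_n$ so that every point lies in $\bigcup\cF_n$ for almost all $n$.
\item[$\sone(\mathscr A,\mathscr B)$] Given $\cU_n\in\mathscr A$, one can choose $U_n\in\cU_n$ so that $\{U_n:n\in\N\}\in\mathscr B$.
\end{description}
Sets with the first property are called \emph{Hurewicz}. A set of reals satisfying $\sgg$ is Hurewicz and has no perfect subset \cite{coc1,coc2}. The question is whether these two necessary conditions are sufficient.

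\begin{prob}[Just, Miller, Scheepers, Szeptycki \cite{coc2}]\label{prob}
Does every Hurewicz set of reals without perfect subsets satisfy $\sgg$?
\end{prob}

Repov\v{s}, Tsaban, and Zdomskyy \cite{RTZ} constructed a counterexample assuming $\fb=\fc$, and asked whether a positive answer is consistent \cite[Problem 4.1]{RTZ}. Later work gave stronger counterexamples, again with $\fb=\fc$. Miller and Tsaban \cite{MT} proved that in the Laver model no set of reals of cardinality $\fb$ satisfies $\sgg$. Szewczak, Weiss, and Zdomskyy \cite{SWZ} obtained, from $\cov(\mathcal N)=\fb=\fc$, a counterexample which maps continuously onto $\Can$. In the other direction, Haberl, Szewczak, and Zdomskyy \cite{Sacks,Miller} showed that in the Sacks and Miller models, Hurewicz sets without perfect subsets have cardinality at most $\aleph_1$.

We show that a positive answer to Problem \ref{prob} is consistent, so that the problem is undecidable. The same model answers all three problems posed at the end of \cite{RTZ}. We also show that the answer is negative whenever $\fd=\aleph_1$, and in particular in the Sacks model.

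\section{The main theorem}

We refer to \cite{Blass} for the cardinals $\fb$, $\fd$, and $\fs$. Recall that $\kappa<\fs$ if for any $\kappa$ subsets of $\N$ there is an infinite set which none of them \emph{splits}, that is, which is almost contained in or almost disjoint from each of them.

\begin{thm}\label{main}
Every model of the Continuum Hypothesis has a forcing extension in which:
\begin{enumerate}
\item $\fb=\aleph_1$ and $\fs=\fc=\aleph_2$;
\item Every Hurewicz set of reals without perfect subsets has cardinality at most $\aleph_1$; and
\item Every Hurewicz set of reals without perfect subsets satisfies $\sgg$.
\end{enumerate}
\end{thm}

We use the following standard facts \cite{Hure27,coc2}. The Hurewicz property is preserved by countable unions. Continuous images of Hurewicz sets in $\NN$ are bounded with respect to eventual dominance $\le^*$. A set $X\sbst\Can$ is Hurewicz if, and only if, every $G_\delta$ set containing $X$ contains a $\sigma$-compact set containing $X$ \cite[Theorem 5.7]{coc2}. Sets of reals of cardinality less than $\fb$ satisfy $\sgg$.

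The proof of Theorem \ref{main} has four steps. The first is a theorem of ZFC, which shows that (1) and (2) imply (3).

\begin{thm}\label{small}
Every Hurewicz set of reals of cardinality less than $\fs$ satisfies $\sgg$.
\end{thm}
\begin{proof}
Let $X$ be such a set. We may assume that $\fb\le|X|$. Fix an unbounded family $B\sbst\NN$ of increasing functions with $|B|=\fb$. Let $\{U^k_n:n\in\N\}$, $k\in\N$, be injectively enumerated $\gamma$-covers of $X$, and put $V^k_n=U^0_n\cap\dots\cap U^k_n$. For $x\in X$ and $b\in B$, let
$$\tilde b(n)=\min\{k:n\le b(k)\},\qquad E_{x,b}=\{n:x\in V_n^{\tilde b(n)}\}.$$
There are fewer than $\fs$ sets $E_{x,b}$, so some infinite $A\sbst\N$ is split by none of them.

Apply the Hurewicz property to the covers $\{V^k_n:n\in A,\ n\ge k\}$. We get $g\in\NN$ such that for each $x\in X$ and almost all $k$, there is $n\in A\cap[k,g(k)]$ with $x\in V^k_n$. Take $b\in B$ with $g(k)\le b(k)$ for infinitely many $k$. For these $k$ and the corresponding $n$ we have $\tilde b(n)\le k$, and hence $n\in E_{x,b}$. Thus, for each $x\in X$, the set $A\cap E_{x,b}$ is infinite, and therefore $A\sbst^*E_{x,b}$.

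Choose $n_k\in A$ with $n_k\ge b(k)$, so that the sets $U^k_{n_k}$ are distinct. Since $\tilde b(n_k)\ge k$, each $x\in X$ lies in $U^k_{n_k}$ for almost all $k$.
\end{proof}

The second step provides a way to increase $\fs$ while keeping $\fb=\aleph_1$. The consistency of $\fb<\fs$ is due to Shelah \cite{Shelah}. We adapt the matrix iterations of Blass and Shelah \cite{BS} (see also \cite{BF}), replacing their intermediate models by sets of reals which can be rearranged during the iteration.

From now on, a \emph{real} is an element of $\NN$, or a countable object coded by one. Closed sets and continuous functions are reinterpreted in forcing extensions through their codes. A \emph{Turing ideal} is a nonempty set $N$ of reals which contains every real computable from finitely many of its elements. The Turing ideal generated by $N\cup\{a\}$ is denoted $N[a]$. Its elements have the form $\Phi(a,u)$, where $\Phi$ is a Turing functional and $u\in N$. For a finite sequence $\sigma$, we write $\Phi(\sigma,u)(n)=v$ if the computation halts with output $v$, consulting only the initial segment $\sigma$ of its first oracle.

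Let the ground model $V$ satisfy CH. In $V$, write the set of all reals as an increasing union of countable Turing ideals $N^V_\xi$, $\xi<\omega_1$, such that $N^V_{\xi+1}$ contains an increasing function $b_\xi$ dominated by no element of $N^V_\xi$. The family $B=\{b_\xi:\xi<\omega_1\}$ is fixed for the rest of the proof, and each $b_\xi$ is identified with its range. All extensions considered below preserve $\omega_1$.

A \emph{chain} is a $\sbst$-increasing sequence $\bar N=(N_\xi)_{\xi<\omega_1}$ of Turing ideals such that, for each $\xi$, $b_\xi\in N_{\xi+1}$ and no $g\in N_\xi$ satisfies $b_\xi\le^*g$. A chain remains a chain in every extension. It is:
\begin{itemize}
\item a \emph{filtration} if every real belongs to some $N_\xi$;
\item \emph{good} if for each real $a$ and all but countably many $\xi$, no $g\in N_\xi[a]$ satisfies $b_\xi\le^*g$.
\end{itemize}
Filtrations are good, and if a filtration exists then $B$ is unbounded. Write $\bar N\sbst\bar N'$ if $N_\xi\sbst N'_\xi$ for all $\xi$, and $\bar N\preceq\bar N'$ if this holds for all but countably many $\xi$.

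To see that a poset forces $\bar N$ to be good, it suffices to check that for each name $\dot a$ for a real, only countably many $\xi$ admit $u\in N_\xi$, $\Phi$, $m$, and a condition $p$ with
\begin{equation}\label{bad}\tag{$*$}
p\Vdash\text{``$\Phi(\dot a,u)$ is total, and $\Phi(\dot a,u)(n)\ge b_\xi(n)$ for all $n\ge m$''.}
\end{equation}

\begin{lem}\label{complete}
Assume CH, and let $(\bar N^\eta)_{\eta<\omega_1}$ be a $\sbst$-increasing sequence of good chains. There is a filtration $\bar N$ such that $\bar N^0\sbst\bar N$ and $\bar N^\eta\preceq\bar N$ for all $\eta$. In particular, every good chain is contained in a filtration.
\end{lem}
\begin{proof}
Choose reals $a_\eta$, $\eta<\omega_1$, such that $a_0$ is computable, each $a_\eta$ computes the earlier ones, and every real is computable from some $a_\eta$. Choose $\tau_\eta<\omega_1$, with $\tau_0=0$, such that no element of $N^\eta_\xi[a_\eta]$ dominates $b_\xi$ when $\xi\ge\tau_\eta$. Put $N_\xi=\bigcup\{N^\eta_\xi[a_\eta]:\tau_\eta\le\xi\}$. This is an increasing union of Turing ideals, and $\bar N$ is as required.
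\end{proof}

The usual argument for preserving unbounded families takes care of limit stages.

\begin{lem}\label{limit}
Let $G_\alpha$ be generic for a finite support ccc iteration of length $\alpha$, where $\alpha$ is the supremum of a nondecreasing sequence $(\alpha_i)_{i<\lambda}$ and $\lambda\in\{\omega,\omega_1\}$. Let $(\bar N^i)_{i<\lambda}\in V[G_\alpha]$ be $\sbst$-increasing, with $\bar N^i$ a filtration in $V[G_{\alpha_i}]$. Then the sets $N_\xi=\bigcup_iN^i_\xi$ form a good chain in $V[G_\alpha]$.
\end{lem}
\begin{proof}
Clearly $\bar N$ is a chain, and it is a filtration if $\lambda=\omega_1$. Let $\lambda=\omega$, and suppose that a real $a$ witnesses that $\bar N$ is not good. As supports are finite, there is $i$ such that for uncountably many $\xi$, \eqref{bad} holds in $V[G_{\alpha_i}]$ with $u\in N^i_\xi$ and with $p$ the trivial condition of the remaining iteration. In $V[G_{\alpha_i}]$, let $T$ be the set of all $\sigma$ such that some condition forces $\sigma\sbst\dot a$. Take one of these $\xi$ with $T\in N^i_\xi$. For each $n$, search for $\sigma\in T$ such that $\Phi(\sigma,u)(n)$ is defined, and let $g(n)$ be the first value found. By \eqref{bad}, the search terminates and $b_\xi\le^*g$. But $g\in N^i_\xi$, a contradiction.
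\end{proof}

For a nonprincipal ultrafilter $\cU$ on $\N$, the Mathias poset $\mathbb M(\cU)$ consists of the pairs $(s,U)$ with $s\sbst\N$ finite and $U\in\cU$ lying above $s$. Here $(s',U')\le(s,U)$ if $s\sbst s'\sbst s\cup U$ and $U'\sbst U$. This poset is $\sigma$-centered, and it adds an infinite set which is split by no old set. The next lemma is a version of the ultrafilter construction in \cite{BS}.

\begin{lem}\label{mathias}
For each filtration $\bar N$, there is a nonprincipal ultrafilter $\cU$ such that $\mathbb M(\cU)$ forces $\bar N$ to be good.
\end{lem}
\begin{proof}
A set $S$ of finite subsets of $\N$ is \emph{positive} for an ultrafilter if every member of the ultrafilter contains an element of $S$. A family of such sets is \emph{consistent} if they are all positive for one ultrafilter. By compactness, a family is consistent if its finite subfamilies are. Moreover, $\{S_1,\dots,S_r\}$ is consistent if, and only if, every finite partition of $\N$ has a piece containing an element of each $S_i$. Indeed, the latter says that the sets which contain no element of some $S_i$ generate a proper ideal.

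Call a set \emph{$\xi$-enumerable} if it is computably enumerable in an element of $N_\xi$. For a set $P$ of triples $(t,n,v)$, with $t\sbst\N$ finite and $n,v\in\N$, put
\begin{align*}
P_n&=\{t:(\exists v)\ (t,n,v)\in P\},\\
P(\xi,m)&=\{t:(\exists n\ge m)(\exists v<b_\xi(n))\ (t,n,v)\in P\}.
\end{align*}
We construct an increasing sequence $(\cS_\xi)_{\xi<\omega_1}$ such that:
\begin{enumerate}
\item $\cS_\xi$ is a maximal consistent family of $\xi$-enumerable sets;
\item $\{\{n\}:n\ge m\}\in\cS_0$ for all $m$; and
\item If $P$ is $\xi$-enumerable and all $P_n$ are in $\cS_\xi$, then all $P(\xi,m)$ are in $\cS_{\xi+1}$.
\end{enumerate}
The sets $P(\xi,m)$ are $(\xi+1)$-enumerable, so we only have to show that adding them to $\cS_\xi$ preserves consistency. Fix $S_1,\dots,S_r\in\cS_\xi$, sets $P^1,\dots,P^r$ as in (3), and numbers $m,k$. For each $n$, every partition of $\N$ into $k$ pieces has a piece containing an element of each $S_i$ and of each $P^i_n$. By K\"onig's Lemma, finitely many elements of these sets suffice for all such partitions. Enumerate the sets $S_i$ and $P^i$ until enough elements have appeared (a decidable condition), and let $g(n)$ be the largest third coordinate of a triple enumerated so far. Then $g\in N_\xi$, so $g(n)<b_\xi(n)$ for some $n\ge m$. Hence every partition into $k$ pieces has a piece containing an element of each $S_i$ and of each $P^i(\xi,m)$, as required.

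Let $\cU$ witness the consistency of $\bigcup_\xi\cS_\xi$. By (2) it is nonprincipal, and by (1) every $\xi$-enumerable set positive for $\cU$ is in $\cS_\xi$. Given a name $\dot a$, let $e$ be the set of all pairs $(s,\sigma)$ such that some condition $(s,U)$ forces $\sigma\sbst\dot a$. It suffices to refute \eqref{bad} when $e\in N_\xi$.

Suppose that it holds with $p=(s,U)$. Let $P$ consist of all $(t,n,v)$ such that $t$ lies above $s$ and, for some $\sigma$, $(s\cup t,\sigma)\in e$ and $\Phi(\sigma,u)(n)=v$. This set is $\xi$-enumerable. Each $P_n$ is positive, because $(s,U\cap U')$ forces $\Phi(\dot a,u)$ to be total for every $U'\in\cU$. By (3), there is $(t,n,v)\in P$ with $t\sbst U$, $n\ge m$, and $v<b_\xi(n)$. Some condition with first coordinate $s\cup t$ forces $\Phi(\dot a,u)(n)=v$. It is compatible with $p$, contradicting \eqref{bad}.
\end{proof}

The third step is a poset which destroys the Hurewicz property of a large set $X$. It adds a continuous function $f:\Can\to P(\N)$ which takes very sparse values on a subset $Y$ of $X$. The difficulty is to make $f(x)$ infinite for all $x\in X$, including the points added later in the iteration. This will follow by combining Lemma \ref{kill}(c) with the next observation, whose argument goes back to \cite[Theorem 5.5]{coc2} (see also \cite{PZ}).

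\begin{lem}\label{cover}
Let $X\sbst\Can$ be a Hurewicz set without perfect subsets, and let $\cC$ be a countable family of uncountable closed subsets of $\Can$. Then $X$ is covered by countably many closed sets, none of which contains a member of $\cC$.
\end{lem}
\begin{proof}
Pick a point of $C\sm X$ for each $C\in\cC$. Removing these points from $\Can$ leaves a $G_\delta$ set containing $X$. Take a $\sigma$-compact set between the two.
\end{proof}

Say that a closed subset of $(\Can)^k$ is \emph{coded in} a Turing ideal $R$ if its complement is the union of a family of clopen sets which is computably enumerable in an element of $R$.

\begin{lem}\label{kill}
Assume CH. Let $\bar N$ be a filtration, let $(R_\eta)_{\eta<\omega_1}$ be an increasing sequence of Turing ideals covering the reals, with $B\sbst R_0$, and let $Y\sbst\Can$. Call a set $C\sbst(\Can)^k$, $k\ge1$, \emph{large} if it meets $(Y\sm R_\eta)^k$ for all $\eta$. Assume that:
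\begin{enumerate}
\item[(i)] $Y\sbst N_{\xi^*}$ for some $\xi^*$;
\item[(ii)] $Y$ is large; and
\item[(iii)] For each $\eta$ there is $\eta'$ such that, for all $k$, every closed set coded in $R_\eta$ which meets $(Y\sm R_{\eta'})^k$ is large.
\end{enumerate}
Then some $\sigma$-centered poset $\bK$ of cardinality $\aleph_1$ adds a continuous $f:\Can\to P(\N)$ such that, in the extension:
\begin{enumerate}
\item[(a)] For each $\zeta<\omega_1$, there is $y\in Y$ with $f(y)\sbst^*b_\zeta$;
\item[(b)] For each $\eta$, the chain $(N_\xi\cap R_\eta)_{\xi<\omega_1}$ is good; and
\item[(c)] If $D$ is a countable set of points $w$ with $f(w)$ finite, then there is an old countable family $\cC$ of uncountable closed sets such that every old closed set meeting $D$ contains a member of $\cC$.
\end{enumerate}
Here ``old'' means coded in the model over which we force.
\end{lem}
\begin{proof}
In each dimension, the sets which are not large form a $\sigma$-ideal. Hence every large closed set contains a nonempty closed set $K$ all of whose nonempty relatively clopen subsets are large: remove the basic open sets whose trace on it is not large. List all such $K$ as $K_j\sbst(\Can)^{k_j}$, $j<\omega_1$, each of them uncountably many times. The projections of a large closed set to single coordinates are closed and uncountable. By (ii), we can pick distinct points $y_\zeta\in Y\sm R_\zeta$, $\zeta<\omega_1$.

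The poset is a variant of those used for relative $\gamma$-sets (cf.\ \cite{relgamma}). A condition is a triple $p=(s^p,F^p,\pi^p)$, where:
\begin{itemize}
\item $s^p$ is a finite sequence of clopen subsets of $\Can$;
\item $F^p$ is a finite subset of $\omega_1$; and
\item $\pi^p$ is a finite partial function on $\omega_1$, and $\pi^p(j)$ is a nonempty relatively clopen subset of $K_j$.
\end{itemize}
Put $q\le p$ if $s^q\supseteq s^p$, $F^q\supseteq F^p$, $\dom\pi^q\supseteq\dom\pi^p$, $\pi^q(j)\sbst\pi^p(j)$ for $j\in\dom\pi^p$, and whenever $|s^p|\le n<|s^q|$,
\begin{align*}
y_\zeta&\in s^q(n)&&\text{for all $\zeta\in F^p$ with $n\notin b_\zeta$},\\
\pi^q(j)&\sbst s^q(n)^{k_j}&&\text{for all $j\in\dom\pi^p$}.
\end{align*}
Finitely many conditions with the same $s$, whose functions $\pi$ agree on common arguments, have a common extension. Since a product of $\aleph_1$ countable discrete spaces is separable, $\bK$ is $\sigma$-centered.

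We may always append $\Can$ to $s$, enlarge $F$ and $\dom\pi$, and shrink the sets $\pi(j)$. Thus a generic filter yields a sequence $(U_n)_{n\in\N}$ of clopen sets and, for each $j$, a point $z_j\in K_j$ lying in all of its sets $\pi(j)$. Define
$$f(x)=\{n:x\notin U_n\}.$$
Then $f$ is continuous and $f(y_\zeta)\sbst^*b_\zeta$ for all $\zeta$. This proves (a).

For $\delta<\omega_1$, let $p\rest\delta=(s^p,F^p\cap\delta,\pi^p\rest\delta)$, and let $\bK_\delta$ be the countable set of all these restrictions. Say that $\delta$ \emph{supports} a name $\dot a$ for a real if for each $l$, some maximal antichain of $\bK$ consists of elements of $\bK_\delta$ deciding $\dot a\rest l$. By the ccc, all sufficiently large $\delta$ do so. If $p\le t\in\bK_\delta$, then $p\rest\delta\le t$. Hence, when $\delta$ supports $\dot a$, the conditions $p$ such that $p\rest\delta$ decides $\dot a\rest l$ form a dense open set.

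\smallskip
\emph{Proof of} (b). Fix $\eta$ and $\dot a$, and suppose that for uncountably many $\xi$, \eqref{bad} holds with some $u_\xi\in N_\xi\cap R_\eta$ and some condition $p_\xi$. We may assume that the sets $F^{p_\xi}$ form a $\Delta$-system. Take $\delta$ which supports $\dot a$ and contains the root. Enumerate $\bK_\delta$, and let a real $e$ code its order, the sequences $s^t$, and the relation $t\Vdash\sigma\sbst\dot a$, for $t\in\bK_\delta$. Increase $\eta$ so that $e\in R_\eta$, and take $\eta'$ as in (iii). Among our ordinals $\xi$, fix one such that
$$\xi\ge\xi^*,\qquad e\in N_\xi,\qquad F^{p_\xi}\sm\delta\sbst[\eta',\omega_1).$$
Let $p=p_\xi$, $u=u_\xi$, $\Phi$, and $m$ be as in \eqref{bad}.

For each $j\in\dom\pi^p\sm\delta$, pick $v_j\in\pi^p(j)\cap(Y\sm R_{\eta'})^{k_j}$. Let $v\in(Y\sm R_{\eta'})^k$, $k\ge1$, be a tuple whose entries include all coordinates of these $v_j$ and all $y_\zeta$ with $\zeta\in F^p\sm\delta$. For $t\in\bK_\delta$ with $t\le p\rest\delta$, let
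$$W_t=\bigcap\{s^t(i):|s^p|\le i<|s^t|\},$$
the empty intersection being $\Can$. If $v\in W_t^k$, then $t$ is compatible with $p$. Indeed, $(s^t,F^t\cup F^p,\pi)$ extends both, where $\pi\rest\delta=\pi^t$ and $\pi(j)=\pi^p(j)\cap W_t^{k_j}$ for $j\in\dom\pi^p\sm\delta$.

Let $T_n$ be the set of all $t\le p\rest\delta$ in $\bK_\delta$ which force $\sigma\sbst\dot a$ for some $\sigma$ with $\Phi(\sigma,u)(n)$ defined. These sets are computably enumerable in $e$ and $u$, uniformly in $n$. Thus the closed set
$$C_n=(\Can)^k\sm\bigcup_{t\in T_n}W_t^k$$
is coded in $R_\eta$. We claim that it is not large. Otherwise, $K_j\sbst C_n$ for some $j\notin\dom\pi^p$. Add $j$ to $\dom\pi^p$, with value $K_j$. As $p$ forces $\Phi(\dot a,u)$ to be total, the resulting condition has an extension $q$ with $t=q\rest\delta\in T_n$. Then $\emptyset\ne\pi^q(j)\sbst C_n\cap W_t^k$, which is impossible.

By (iii), $v\notin C_n$ for all $n$. So we can search for $t\in T_n$ with $v\in W_t^k$, and let $g(n)$ be the value which $t$ forces for $\Phi(\dot a,u)(n)$. Since $t$ is compatible with $p$, we have $g(n)\ge b_\xi(n)$ for $n\ge m$. But $g$ is computable from $e$, $u$, and $v$, and therefore belongs to $N_\xi$, by (i). This is a contradiction.

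\smallskip
\emph{Proof of} (c). Take $\delta$ supporting names for all elements of $D$. Let $\cC$ consist of the coordinate projections of the nonempty relatively clopen subsets of the sets $K_j$, $j<\delta$. Let $\dot w$ be one of these names, and let $H$ be a closed set containing no member of $\cC$. Suppose that some $p$ forces $\dot w\in H$ and $f(\dot w)\sbst[0,m)$. We may assume that $|s^p|\ge m$.

First, for $j\ge\delta$, it is forced that $\dot w$ is not a coordinate of $\dot z_j$. Indeed, assume that $q\Vdash\dot w=\dot z_j(i)$, with $j\in\dom\pi^q$. Take $j'\ge\delta$ outside $\dom\pi^q$ with $K_{j'}=K_j$. Exchanging $j$ and $j'$ in the third component of conditions is an automorphism of $\bK$ fixing $\bK_\delta$ pointwise. So the image $q'$ of $q$ forces $\dot w=\dot z_{j'}(i)$. But $q$ and $q'$ have a common extension in which the $i$th projections of $\pi(j)$ and $\pi(j')$ are disjoint.

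Consequently, there are $q\le p$ and $\sigma$ such that $q\rest\delta\Vdash\sigma\sbst\dot w$, and the basic clopen set $[\sigma]$ misses all projections of $\pi^q(j)$ for $j\in\dom\pi^p\sm\delta$. Delete from $\dom\pi^q$ all $j\ge\delta$ which are not in $\dom\pi^p$. This leaves $q\rest\delta$ unchanged, and $q$ still extends $p$. For $j\in\dom\pi^q\cap\delta$, the assumption on $H$ allows us to shrink $\pi^q(j)$, one coordinate at a time, until all of its projections miss $H$. Now there is a clopen set $O$, disjoint from $H\cap[\sigma]$, which contains all projections of all the sets $\pi^q(j)$.

Choose disjoint clopen neighborhoods $O_\zeta$ of the points $y_\zeta$, $\zeta\in F^q$. Take $l>|s^q|$ such that $b_\zeta$ meets $[|s^q|,l)$ for each $\zeta\in F^q$. Extend $q$ by appending to $s^q$ the sets
$$O\cup\bigcup\{O_\zeta:\zeta\in F^q,\ n\notin b_\zeta\},\qquad |s^q|\le n<l.$$
Their intersection is $O$, so the new condition forces $\dot w\in O$. It also forces $\dot w\in H\cap[\sigma]$, a contradiction.
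\end{proof}

The last step is the iteration. Lemma \ref{kill} needs a large part of $X$ in a single level of a filtration, and after it is applied the filtration must be replaced. We therefore add the iteration itself generically, by initial segments. The use of two orders below follows the threading technique for generic square sequences (see \cite{CFM}).

In $V$, let $\bS$ be the set of pairs $p=(\bP^p,\bar N^p)$ of the following kind. $\bP^p$ is a finite support iteration, of length less than $\omega_2$, of $\sigma$-centered posets whose underlying sets are contained in $\omega_1$, and $\bar N^p$ is a $\bP^p$-name for a filtration. We use nice names throughout, so that these objects have cardinality at most $\aleph_1$ and $\bP^p$ forces CH. The empty iteration with $\bar N^V$ is a condition. When $\bP^p$ is an initial segment of $\bP^q$, put
$$q\le p\ \text{ if }\ \Vdash_{\bP^q}\bar N^p\preceq\bar N^q,\qquad q\le_0p\ \text{ if }\ \Vdash_{\bP^q}\bar N^p\sbst\bar N^q.$$
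We force with $\bS=(\bS,\le)$. The poset $\bS_0=(\bS,\le_0)$ is auxiliary.

By Lemmas \ref{limit} and \ref{complete}, every $\le_0$-decreasing sequence of length less than $\omega_2$ has a $\le_0$-lower bound. Next, if $q\le p$, then there is $q'\le q$ with $q'\le_0p$. Indeed, by the ccc there is $\tau<\omega_1$ such that $N^p_\xi\sbst N^q_\xi$ is forced for all $\xi\ge\tau$, and we replace $N^q_\xi$ by $N^p_\xi$ for $\xi<\tau$. Thus the identity is a projection from $\bS_0$ onto $\bS$, and every $\bS_0$-generic filter generates an $\bS$-generic one. It follows that neither poset adds $\omega_1$-sequences of elements of $V$. Both preserve $\omega_1$, $\omega_2$, and CH.

By Lemmas \ref{mathias} and \ref{complete}, every condition can be $\le_0$-extended by a Mathias poset. Hence an $\bS$-generic filter $\mathbf g$ determines a finite support iteration $\bP=\bP_{\omega_2}$, whose proper initial segments $\bP_\alpha$ belong to $V$, and in which Mathias posets occur cofinally often. Our model is $V[\mathbf g][G]$, where $G$ is $\bP$-generic over $V[\mathbf g]$.

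Any $\aleph_1$ reals of this model lie in some $V[G_\alpha]$, $\alpha<\omega_2$. Thus $\fs=\fc=\aleph_2$. Cofinally many models $V[G_\alpha]$ have filtrations, so $B$ is unbounded and $\fb=\aleph_1$. Only the following is left.

\begin{prop}\label{size}
In $V[\mathbf g][G]$, every Hurewicz set $X\sbst\Can$ without perfect subsets has cardinality at most $\aleph_1$.
\end{prop}
\begin{proof}
Suppose that $(p^*,r)\in\bS*\dot\bP$, with $r\in\bP^{p^*}$, forces $\dot X$ to be a counterexample. Below $p^*$, fix $\bS$-names for:
\begin{itemize}
\item a sequence $(\dot x_\gamma)_{\gamma<\omega_2}$ of nice $\bP$-names for reals, forced by $r$ to be distinct elements of $\dot X$; and
\item a function $\Theta$ from nice $\bP$-names for reals to such names, where $r$ forces that if $\dot c$ codes a countable family of uncountable closed sets, then $\Theta(\dot c)$ codes a cover of $\dot X$ as in Lemma \ref{cover}.
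\end{itemize}
A nice $\bP$-name for a real is a $\bP_\beta$-name for some $\beta<\omega_2$, and belongs to $V$. So each of the values $\dot x_\gamma$ and $\Theta(\dot c)$ is decided by a condition in the $\bS$-generic filter.

We first find a suitable condition $q\le p^*$. Let $\mathbf g_0\ni p^*$ be $\bS_0$-generic, and work in $V[\mathbf g_0]$ with the objects given by the induced $\bS$-generic filter. By the ccc, for each $\gamma$ there are $p\in\mathbf g_0$ and $\xi<\omega_1$ such that $\Vdash_{\bP^p}\dot x_\gamma\in N^p_\xi$. Fix $\xi^*$ which works for all $\gamma$ in a set $I\sbst\omega_2$ of cardinality $\aleph_2$.

Take a large regular $\theta$ and $M\prec H(\theta)$ of cardinality $\aleph_1$, closed under countable sequences. Let $M$ contain all the objects above, and a function choosing, for each value $\dot x_\gamma$ or $\Theta(\dot c)$, a member of $\mathbf g_0$ which decides it in $\bS$. Then $\alpha=M\cap\omega_2$ has cofinality $\omega_1$, and the nice $\bP$-names for reals in $M$ are exactly the nice $\bP_\alpha$-names for reals. The set $\mathbf g_0\cap M$ is countably directed under $\le_0$, so it is generated by a $\le_0$-decreasing sequence $(p_\eta)_{\eta<\omega_1}$. The lengths $\alpha_\eta$ of the iterations $\bP^{p_\eta}$ are cofinal in $\alpha$. The sequences $(p_\eta)_{\eta<\omega_1}$ and $(\dot x_\gamma)_{\gamma\in I\cap\alpha}$ belong to $V$.

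We claim that $r$ forces, in $\bP_\alpha$, the hypotheses of Lemma \ref{kill} for
$$N_\xi=\bigcup_{\eta<\omega_1}N^{p_\eta}_\xi,\qquad R_\eta=\NN\cap V[G_{\alpha_\eta}],\qquad Y=\{x_\gamma:\gamma\in I\cap\alpha\}.$$
As $V$ and $V[\mathbf g_0]$ have the same subsets of $\bP_\alpha$, we may check this using a $\bP$-generic filter $G\ni r$ over $V[\mathbf g_0]$. Clearly $\bar N$ is a filtration in $V[G_\alpha]$, and (i) holds by elementarity. Let $Y^*=\{x_\gamma:\gamma\in I\}$. By the ccc, $M[G]\prec H(\theta)[G]$ and $M[G]\cap\omega_2=\alpha$, so $Y^*\cap M[G]=Y$. Since $|Y^*|=\aleph_2$ and $|R_\eta|=\aleph_1$, elementarity gives (ii).

For (iii), note that only $\aleph_1$ closed sets are coded in $R_\eta$. So there is $\beta<\omega_2$ such that each of them which meets $(Y^*\sm V[G_\beta])^k$ meets $(Y^*\sm V[G_{\beta'}])^k$ for all $\beta'<\omega_2$. By elementarity, we can take $\beta<\alpha$, and for $\beta'<\alpha$ we can find witnesses in $M[G]$, hence in $Y^k$. Any $\eta'$ with $\alpha_{\eta'}\ge\beta$ is as required. This proves the claim.

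Back in $V$, define $q\in\bS$ by adding one iterand to $\bP_\alpha$. If $r\in G_\alpha$, use the poset $\bK$ of Lemma \ref{kill}, and the filtration obtained by applying Lemma \ref{complete} to the good chains $(N_\xi\cap R_\eta)_{\xi<\omega_1}$, $\eta<\omega_1$. Otherwise, use the trivial poset and $\bar N$. Since $N^{p_\eta}_\xi\sbst N_\xi\cap R_\eta$, we have $q\le p_\eta$ for all $\eta$. Thus $q\le p^*$, and $q$ decides the values $\dot x_\gamma$ for $\gamma<\alpha$, and $\Theta(\dot c)$ for $\bP_\alpha$-names $\dot c$, just as $\mathbf g_0$ did.

Now let $\mathbf g*G$ be any $\bS*\dot\bP$-generic filter containing $(q,r)$, and let $f$ be the function added at stage $\alpha$. Then $Y\sbst X$. Moreover, for each countable family of uncountable closed sets coded in $V[G_\alpha]$, some cover of $X$ as in Lemma \ref{cover} is coded in $V[G_\alpha]$.

Suppose that $f(x)$ is finite for some $x\in X$. Then $x$ lies in the compact set $L=\{w:f(w)\sbst[0,m)\}$ for some $m$. Take $\beta$ with $\alpha<\beta<\omega_2$ and $x\in V[G_\beta]$, and work in $V[G_{\alpha+1}]$. A finite support iteration of $\sigma$-centered posets of length less than $\fc^+$ is $\sigma$-centered (see \cite{Tall}). So the iteration from $\alpha+1$ to $\beta$ is a union of centered sets $P_i$, $i\in\N$. Let $\dot x$ be a name for $x$, forced to lie in $L$. For each $i$, the closed sets $H$ such that some member of $P_i$ forces $\dot x\in H$ have the finite intersection property. Pick $w_i\in L$ in all of them, and let $D=\{w_i:i\in\N\}$. Then every closed set coded in $V[G_{\alpha+1}]$ which contains $x$ meets $D$.

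Take $\cC\in V[G_\alpha]$ as in Lemma \ref{kill}(c). Every closed set coded in $V[G_\alpha]$ which contains $x$ contains a member of $\cC$. But $X$ is covered by closed sets coded in $V[G_\alpha]$ which contain no member of $\cC$. This contradiction shows that $f(x)$ is infinite for all $x\in X$.

Passing to increasing enumerations, $f$ maps $X$ continuously into $\NN$. As $X$ is Hurewicz, the image is bounded by an increasing function $h$. By Lemma \ref{kill}(a), each $b_\zeta$ almost contains a member of this image, and so $b_\zeta(n)\le h(2n)$ for almost all $n$. This contradicts the unboundedness of $B$.
\end{proof}

Theorem \ref{main} is now proved. Together with \cite[Theorem 2.1]{RTZ}, it gives the following.

\begin{cor}
If ZFC is consistent, then it does not decide Problem \ref{prob}.\hfill\qed
\end{cor}

\begin{cor}\label{equiv}
In the model of Theorem \ref{main}, the following are equivalent for a set of reals $X$:
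\begin{enumerate}
\item $X$ is Hurewicz and has no perfect subset;
\item $X$ satisfies $\sgg$;
\item $X$ satisfies $\sone(\CG,\CG)$;
\item $X$ is Hurewicz and satisfies $\sone(\cO,\cO)$.
\end{enumerate}
\end{cor}
\begin{proof}
The implications $(2)\Rightarrow(3)\Rightarrow(1)$ and $(4)\Rightarrow(1)$ hold in ZFC \cite{BRR,BH,coc2}, and $(1)\Rightarrow(2)$ is Theorem \ref{main}. The iteration adds Cohen reals cofinally often, so $\cov(\mathcal M)=\aleph_2$ and all sets of cardinality $\aleph_1$ satisfy $\sone(\cO,\cO)$ \cite{coc2}. Hence $(1)\Rightarrow(4)$.
\end{proof}

Under CH, in contrast, Peng \cite{Peng} proved that (3) does not imply (2).

A \emph{$\fb$-scale set} is a subspace of $P(\N)$ consisting of the finite sets and an unbounded $\le^*$-increasing sequence of infinite sets, of length $\fb$. The example in \cite{RTZ} has this form. All finite powers of a $\fb$-scale set are Hurewicz \cite{BT}, so Theorem \ref{small} answers both parts of \cite[Problem 4.2]{RTZ}.

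\begin{cor}
If $\fb<\fs$, then all finite powers of every $\fb$-scale set satisfy $\sgg$.\hfill\qed
\end{cor}

\section{A counterexample from $\fd=\aleph_1$}

Although the hypothesis $\fb=\fc$ cannot be dropped, counterexamples also exist in many models where it fails, including the Sacks and random models. In particular, item (2) of Theorem \ref{main} does not by itself imply item (3).

\begin{thm}\label{example}
Assume that $\fd=\aleph_1$. Then there is a set of reals $X$, of cardinality $\aleph_1$, such that:
\begin{enumerate}
\item $X$ has no perfect subset;
\item Every finite power of $X$ is Hurewicz and satisfies $\sone(\cO,\cO)$; and
\item $X$ does not satisfy $\sone(\CG,\CG)$.
\end{enumerate}
\end{thm}

The construction rests on the following result.

\begin{thm}[Raghavan--Shelah \cite{RS}]\label{RS}
There is a family of at most $\fd$ sets of asymptotic density zero such that every infinite subset of $\N$ has infinite intersection with one of them.
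\end{thm}

Assume that $\fd=\aleph_1$. Fix $d_\alpha\in\NN$, $\alpha<\omega_1$, such that every function is dominated by all but countably many $d_\alpha$. A partition of $\N$ into finite intervals \emph{dominates} another if almost every interval of the former contains an interval of the latter. Fix interval partitions $I^\beta=(I^\beta_i)_{i\in\N}$, $\beta<\omega_1$, each dominating the earlier ones, such that every interval partition is dominated by one of them \cite[Theorem 2.10]{Blass}. Let $\cI_\beta$ be the ideal of all $x\sbst\N$ such that $\{i:x\cap I^\beta_i\ne\emptyset\}$ has density zero.

\begin{lem}\label{tall}
There are sets $x_\alpha\in\bigcap_{\beta\le\alpha}\cI_\beta$, $\alpha<\omega_1$, such that every infinite $A\sbst\N$ has infinite intersection with $x_\alpha$ for uncountably many $\alpha$.
\end{lem}
\begin{proof}
Countably many sets of density zero are almost contained in a single one. So we may take the family in Theorem \ref{RS} to be a $\sbst^*$-increasing sequence $(z_\gamma)_{\gamma<\omega_1}$. Put $w_{\beta,\gamma}=\bigcup_{i\in z_\gamma}I^\beta_i\in\cI_\beta$. For each infinite $\delta<\omega_1$, enumerate $\delta=\{\beta_i:i\in\N\}$, and for $\xi<\omega_1$ define
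$$E^\delta_k=\bigcap_{i\le k}w_{\beta_i,\delta},\qquad v_{\delta,\xi}=\bigcup_k\bigl(E^\delta_k\cap[0,d_\xi(k)]\bigr).$$
Since $v_{\delta,\xi}\sbst^*E^\delta_k$ for all $k$, we have $v_{\delta,\xi}\in\cI_\beta$ for all $\beta<\delta$.

We claim that for each infinite $A$, there are $\delta$ and $\xi$ such that $A\cap v_{\delta,\xi}$ meets almost all intervals of $I^\delta$. Let $F\sbst\omega_1$ be finite. By induction on $|F|$, the set $A\cap\bigcap_{\beta\in F}w_{\beta,\gamma}$ is infinite for some $\gamma$. This set is $\sbst^*$-increasing in $\gamma$, so there is $\gamma(F)$ such that it meets almost all intervals of $I^\gamma$ whenever $\gamma\ge\gamma(F)$. Take an infinite $\delta<\omega_1$ with $\gamma(F)\le\delta$ for all finite $F\sbst\delta$. There are $i_0<i_1<\cdots$ such that $A\cap E^\delta_k$ meets $I^\delta_i$ for all $i\ge i_k$. Any $\xi$ with $d_\xi(k)\ge\max I^\delta_{i_{k+1}}$ for almost all $k$ proves the claim.

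Assign to each $\alpha<\omega_1$ a pair $(\delta,\xi)$, using every pair uncountably many times. For $\beta\ge\delta$, almost every interval of $I^\delta$ meets at most two intervals of $I^\beta$. Hence a sufficiently sparse union $u_\alpha$ of infinitely many intervals of $I^\delta$ belongs to the countably many ideals $\cI_\beta$ with $\delta\le\beta\le\alpha$. The sets $x_\alpha=u_\alpha\cap v_{\delta,\xi}$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
We work in $(\N\cup\{\infty\})^\N$, where $\N\cup\{\infty\}$ is a convergent sequence. This space is homeomorphic to $\Can$. Let $Q$ be the countable set of functions which are eventually $\infty$, and let $X=Q\cup\{\phi_\alpha:\alpha<\omega_1\}$, where
$$\phi_\alpha(n)=\begin{cases}\min\{k:n\le d_\alpha(k)\}&\text{if }n\in x_\alpha,\\ \infty&\text{otherwise.}\end{cases}$$
(We take the functions $d_\alpha$ to be increasing.)

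We claim that for each $G_\delta$ set $G\supseteq Q^k$, there are $\beta<\omega_1$ and a $\sigma$-compact $F$ with
$$(Q\cup\{\phi_\alpha:\alpha\ge\beta\})^k\sbst F\sbst G.$$
Write $G$ as a decreasing intersection of open sets $O_i$. As in \cite{GM}, compactness gives, for all $i$ and $m$, a number $m'>m$ such that $O_i$ contains every $k$-tuple of functions equal to $\infty$ on $[m,m')$. So there is an interval partition $(J_i)_{i\in\N}$ such that $O_i$ contains all tuples equal to $\infty$ on $J_i$. Let $I^\beta$ dominate it. Let $F$ be the set of tuples which, for almost all $l$, are equal to $\infty$ on some $I^\beta_i$ with $l\le i\le2l$. Then $F$ is $\sigma$-compact and $F\sbst G$. The other inclusion holds because $x_\alpha\in\cI_\beta$ for $\alpha\ge\beta$.

By the claim, every compact subset of $X\sm Q$ is countable, which gives (1). Also, $X^k\sm F$ is covered by countably many copies of $X^{k-1}$ in $X^k$, obtained by fixing one coordinate. It follows by induction that every $G_\delta$ set containing $X^k$ contains a $\sigma$-compact set containing $X^k$. The same induction gives $\sone(\cO,\cO)$: use infinitely many of the given covers to cover $Q^k$, and the others for the countably many copies of $X^{k-1}$ which cover the rest. This proves (2).

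All elements of $X$ tend to $\infty$. The clopen sets $U^k_n=\{\phi\in X:\phi(n)>k\}$ are distinct, and $\{U^k_n:n\in\N\}$ is a $\gamma$-cover for each $k$. Suppose that $\{U^k_{n_k}:k\in\N\}$ is a $\gamma$-cover. As it covers $Q$, the set $A=\{n_k:k\in\N\}$ is infinite. By Lemma \ref{tall}, there is $\alpha$ such that $A\cap x_\alpha$ is infinite and $n_k\le d_\alpha(k)$ for almost all $k$. Then $\phi_\alpha(n_k)\le k$ for infinitely many $k$, a contradiction.
\end{proof}

\section{Consequences for spaces of continuous functions}

Let $C_p(X)$ be the space of continuous real-valued functions on a set of reals $X$, with the topology of pointwise convergence. The local properties below are defined in \cite[Section 3]{RTZ}. We need only their characterizations in terms of $X$.
\begin{itemize}
\item $C_p(X)$ has the property $\alpha_2$ exactly when $X$ satisfies $\sone(\CG,\CG)$ \cite{BH,Sakai07}.
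\item $C_p(X)$ has countable fan tightness and the Reznichenko property exactly when all finite powers of $X$ are Hurewicz \cite{coc7}.
\item $C_p(X)$ has strong countable fan tightness exactly when all finite powers of $X$ satisfy $\sone(\cO,\cO)$ \cite{Sakai88}.
\end{itemize}
Strong countable fan tightness implies countable fan tightness. Corollary \ref{equiv} and Theorem \ref{example} therefore give the following.

\begin{thm}
Both of the following statements about all sets of reals $X$ hold in the model of Theorem \ref{main}, and both fail if $\fd=\aleph_1$.
\begin{enumerate}
\item If $C_p(X)$ has countable fan tightness and the Reznichenko property, then it has the property $\alpha_2$ unless $X$ contains a perfect set.
\item If $C_p(X)$ has strong countable fan tightness and the Reznichenko property, then it has the property $\alpha_2$.\hfill\qed
\end{enumerate}
\end{thm}

The consistency of (2) is \cite[Problem 4.3]{RTZ}. It also follows from the Borel Conjecture, under which only countable sets satisfy the hypothesis of (2). In our model, every $\fb$-scale set satisfies it.

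\section{Concluding remarks and open problems}

By \cite{RTZ} and Theorem \ref{example}, a positive answer to Problem \ref{prob} requires $\fb<\fc$ and $\aleph_1<\fd$. So the continuum in Theorem \ref{main} is as small as possible, and for this value of $\fc$ one must have $\fb=\aleph_1$ and $\fd=\aleph_2$. We do not know whether the value of $\fs$ is necessary as well.

\begin{prob}
Does $\fs\le\fb$, or at least $\fb=\fd$, imply that some Hurewicz set of reals without perfect subsets fails to satisfy $\sgg$?
\end{prob}

The example in \cite{RTZ} is contained in no set of reals satisfying $\sone(\CG,\CG)$. We have not obtained this additional property in Theorem \ref{example}.

\begin{prob}
Does $\fd=\aleph_1$ yield a Hurewicz set without perfect subsets which is contained in no set of reals satisfying $\sone(\CG,\CG)$?
\end{prob}

\end{document}
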